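# A short proof of the Poisson–Martin representation for subordinate Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biočić proved that a non-negative harmonic function with outer charge, in an arbitrary open set, is uniquely the sum of a Poisson integral and a Martin integral over the accessible boundary points. We give a short proof from standard properties of the process and the known estimates of its Lévy density. We assume no Harnack inequality, boundary Harnack principle or result on Martin kernels. One hypothesis of the original theorem turns out to be redundant.

## 1. The theorem

Let $X$ be a transient subordinate Brownian motion in $\mathbb R^d$, $d\ge2$, with characteristic exponent $\phi(|\xi|^2)$. Here $\phi(s)=\int_0^\infty(1-e^{-st})\,\Pi(dt)$ is a complete Bernstein function. The Lévy density of $X$ is
$$j(w)=j(|w|)=\int_0^\infty(4\pi t)^{-d/2}e^{-|w|^2/(4t)}\,\Pi(dt).$$
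We always assume that, for some $a_1,a_2>0$ and $\delta_1,\delta_2\in(0,1)$,
$$a_1\ell^{\delta_1}\le \phi(\ell s)/\phi(s)\le a_2\ell^{\delta_2}\qquad(\ell\ge1,\ s\ge1).\tag{H1}$$
Condition (H2) is the same inequality for all $\ell\geq 1$ and $s>0$.

For an open set $U$, let $\tau_U$ be the exit time and $\omega_U^x$ the law of $X_{\tau_U}$ under $\mathbb P_x$. Let $G_U$ be the Green function, extended by zero outside $U\times U$. Put
$$G_Uk(x)=\int G_U(x,y)k(y)\,dy,\qquad P_U(x,w)=\int G_U(x,y)j(y-w)\,dy .$$

Fix an open set $D$ and a point $x_0\in D$. All measures are non-negative. A Borel function $f:D\to[0,\infty)$ is *harmonic with outer charge* $\lambda$, a $\sigma$-finite measure on $D^c$, if for every open $U\Subset D$,
$$f(x)=\int_{D^c}P_U(x,w)\,\lambda(dw)+\int_{D\setminus U}f\,d\omega_U^x\qquad(x\in U).\tag{1}$$
This is called $L$-harmonicity in [1]. We write $P_D\lambda(x)=\int_{D^c}P_D(x,w)\lambda(dw)$.

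Let $D^*$ be the closure of $D$ in the compact space $\mathbb R^d\cup\{\infty\}$, and let $\partial^*D=D^*\setminus D$. A finite point $z\in\partial^*D$ is *accessible* if $P_D(x,z)=\infty$ for some $x\in D$. The point $\infty$ is accessible if $\mathbb E_x\tau_D=\infty$ for some $x\in D$. The set of accessible points is $\partial_MD$. For open $U\ni x_0$, put
$$M_U(x,y)=G_U(x,y)/G_U(x_0,y)\qquad(y\in U\setminus\{x_0\}).$$

**Theorem.** *Assume (H1), and also (H2) if $D$ is unbounded. Then $M_D(x,z)=\lim_{D\ni y\to z}M_D(x,y)$ exists in $(0,\infty)$ for all $x\in D$ and $z\in\partial^*D$. If $f\ge0$ is harmonic in $D$ with outer charge $\lambda\geq0$, there is exactly one finite measure $\mu$ on $\partial^*D$ such that*
$$f(x)=P_D\lambda(x)+\int M_D(x,z)\,\mu(dz)\qquad(x\in D).\tag{2}$$
*This measure is concentrated on $\partial_MD$.*

This contains the main theorem of Biočić [1, Theorem 5.14]. For unbounded $D$, that theorem has a further hypothesis (E): $j(w-y)/j(w)\to1$ as $|w|\to\infty$, locally uniformly in $y$. Inequality (5) below shows that (E) follows from (H2).

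### Previous work

Bogdan, Kulczycki and Kwaśnicki [2] proved the theorem for isotropic stable processes, treating infinity by the Kelvin transform. For more general processes and ordinary harmonic functions, Juszczyszyn and Kwaśnicki [5] obtained the representation in bounded sets, using general Martin boundary theory. Kim, Song and Vondraček studied the Martin kernel at inaccessible points [9] and accessible points [10], including infinity.

The only proof I know of the full statement is that of [1]. It combines:

- boundary Harnack principles at finite points [6] and at infinity [8];
- two versions of the oscillation reduction of [2], each with a case distinction across scales;
- the results of [9, 10] on Martin kernels;
- for uniqueness, two further lemmas adapted from [2] and a Harnack inequality.

### What is new

1. **The oscillation argument has no cases.** We adjoin one number, a ratio of tail integrals, to the range of a quotient of Green functions. The resulting interval satisfies a single contraction inequality (Proposition 3).
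2. **Infinity follows by symmetry.** The conclusion is an estimate for cross-ratios of the Green function. Read from the other side, it is the estimate at infinity (Corollary 4).
3. **Uniqueness follows from conservation of mass.** The same identity excludes inaccessible points. We need neither harmonicity nor minimality of the Martin kernel.

Lemma 2 is a special case of the known boundary Harnack factorization [2, 6, 7]. We prove it directly, so that no difficulty is left in a citation. As in [2, 12], it rests on a local supremum bound, which we obtain by the iteration device of [3]. The cutoff argument in Lemma 1 and the measures $\nu_n$ in Section 5 come from [2]. Ratios of tail integrals also occur in [2, 5], and the contraction is in the spirit of Doeblin's argument for Markov chains.

## 2. Preliminaries

Set $R_0=\infty$ if (H2) is assumed, and $R_0=1$ otherwise. Radii are always finite. Write $B_r=B(0,r)$ and $\Phi(r)=\phi(r^{-2})$. By concavity, $\phi(\ell s)\le\max(1,\ell)\phi(s)$, so $\Phi$ takes comparable values at comparable radii.

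In Sections 2–4, the positive constants $c,C$ and those implicit in $\asymp$ depend only on $d$ and $\phi$. Statements about balls centred at $0$ hold for any centre, by translation invariance.

Besides Dynkin's formula, we use only the following facts about $X$.

**(F1) Green functions.** The function $G_U$ is symmetric and strictly positive on $U\times U$, and $G_U1(x)=\mathbb E_x\tau_U$ for $x\in U$. It increases with $U$, and $G_{U_n}\uparrow G_D$ if $U_n\uparrow D$. The free Green function is $g(|x-y|)$, where $g$ is finite and decreasing on $(0,\infty)$ and $g(|\cdot|)$ is locally integrable. For bounded open $V\subset U$, the strong Markov property gives
$$G_U(y,x)=G_V(y,x)+\int G_U(w,x)\,\omega_V^y(dw)\qquad(y\in V,\ x\in U\setminus\partial V).\tag{3}$$

**(F2) Exit distributions.** For bounded open $V$ and $y\in V$, the measure $\omega^y_V$ has density $P_V(y,\cdot)$ outside $\overline V$ (Ikeda–Watanabe [4]). If $V$ is Lipschitz, then $\omega_V^y(\partial V)=0$ [11, 13].

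**(F3) The Lévy density.** By [6, Theorem 2.3 and (2.12)] and [7, Theorem 3.4],
$$j(r)\asymp r^{-d}\Phi(r)\quad(0<r\le R_0),\qquad j(r)\le Cj(r+1)\quad(r\ge1).\tag{4}$$

**Lemma 1.** *There is $\beta>0$ such that*
$$1\le j(s)/j(t)\le(t/s)^\beta e^{\beta(t-s)/R_0}\qquad(0<s\le t).\tag{5}$$
*Let $r\le R_0$, let $V\subset B_r$ be open, and let $y\in V$. Then for $|w|>r$,*
$$\Big(1+\frac r{|w|}\Big)^{-\beta}e^{-\beta r/R_0}\le\frac{P_V(y,w)}{\mathbb E_y\tau_V\; j(w)}\le\Big(1-\frac r{|w|}\Big)^{-\beta}e^{\beta r/R_0}.\tag{6}$$
*In particular, this ratio is at least $c_0=(2e)^{-\beta}$. Moreover,*
$$\mathbb E_y\tau_V\le C/\Phi(r),\qquad\text{and}\qquad \omega_V^y(B_r^c)\le C\Phi(r)\,\mathbb E_y\tau_V\ \text{ if }|y|<r/2.\tag{7}$$

*Proof.* The function $t\mapsto j(\sqrt t)$ is a mixture of decreasing exponentials, so it is convex. Hence
$$-j'(r)\le \frac{2r\,j(s)}{r^2-s^2}\le \frac{2j(s)}{r-s}\qquad(0<s<r).$$
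For $s=r-\frac12\min(r,R_0)$, (4) gives $j(s)\le Cj(r)$. Thus $-j'(r)/j(r)\le\beta(1/r+1/R_0)$ for some $\beta$, and integration gives (5).

Inequality (6) follows from (5), because $j(|w|+r)\le j(w-y')\le j(|w|-r)$ for $y'\in V$. Integrating the lower bound over $r<|w|<2r$ gives $1\ge c\,\Phi(r)\mathbb E_y\tau_V$, the first part of (7).

Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$, and let $\psi_r=\psi(\cdot/r)$. The generator $L=-\phi(-\Delta)$ satisfies
$$\|L\psi_r\|_\infty\le C\int\phi(|\xi|^2/r^2)\,|\hat\psi(\xi)|\,d\xi\le C\Phi(r).$$
For $|y|<r/2$, Dynkin's formula now gives
$$\omega_V^y(B_r^c)\le1-\mathbb E_y\psi_r(X_{\tau_V})\le C\Phi(r)\,\mathbb E_y\tau_V.\qquad\square$$

## 3. Factorization of the Green function

Define the tail integral
$$\Lambda_r(u)=\int_{|w|>r}u(w)j(w)\,dw .$$
If $u=G_U(x,\cdot)$ with $x\in U$ and $|x|>r$, then $0<\Lambda_r(u)<\infty$ by (F1).

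**Lemma 2.** *Let $U$ be open, $4r\le R_0$, $x\in U\setminus B_{4r}$ and $u=G_U(x,\cdot)$. Then $\Lambda_{r/2}(u)\le C\Lambda_r(u)$, and*
$$u(y)\asymp \mathbb E_y\tau_{U\cap B_r}\;\Lambda_r(u)\qquad(y\in U\cap B_{r/2}).\tag{8}$$

*Proof.* Put $m(t)=\sup_{B_t}u$, so that $m(3r)\le g(r)<\infty$. We first show that
$$m(2r)\le C\Lambda_r(u)/\Phi(r).\tag{9}$$

Let $2r\le t<t'\le3r$ and $y\in U\cap B_t$. Put $\delta=(t'-|y|)/2$ and $\omega=\omega^y_{B(y,\delta)}$. Apply (3) with $V=U\cap B(y,\delta)$. Since $u$ vanishes off $U$, and $\tau_V=\tau_{B(y,\delta)}$ on the event $\{X_{\tau_V}\in U\}$, we get $u(y)\le\int u\,d\omega$. We need two properties of $\omega$.

- By (7), centred at $y$, we have $\mathbb E_y\tau_{B(y,\delta)}\ge c/\Phi(\delta)$. By (4)–(6), the density of $\omega$ is therefore at least $c\delta^{-d}$ on $\{\delta<|w-y|<4\delta\}$. This annulus contains a ball of radius $\delta$ disjoint from $B_{t'}$. So $\omega(B_{t'})\le1-c_1$ for a constant $c_1\in(0,1)$.
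- We have $B(y,\delta)\subset B_{t'-\delta}$ and $\delta\ge(t'-t)/2$. By (6) and (7), the density of $\omega$ outside $B_{t'}$ is at most $C\,(r/(t'-t))^\beta j(w)/\Phi(r)$.

Together these give
$$m(t)\le(1-c_1)\,m(t')+C\Big(\frac r{t'-t}\Big)^\beta\frac{\Lambda_r(u)}{\Phi(r)}.$$
Choose $\theta\in(0,1)$ with $\theta^\beta>1-c_1$, and iterate along $t_k=(3-\theta^k)r$, $k\geq0$. The remainder $(1-c_1)^km(t_k)$ tends to zero and $\sum_k(1-c_1)^k\theta^{-k\beta}$ converges. This proves (9).

The first assertion follows, because
$$\Lambda_{r/2}(u)-\Lambda_r(u)\le m(2r)\,|B_r|\,j(r/2)\le C\Lambda_r(u).$$

For (8), let $V=U\cap B_r$. By (3), $u(y)=\int u\,d\omega_V^y$, so (6) gives the lower bound. Since $u=0$ on $B_r\setminus V$, (6) also gives
$$u(y)\le m(2r)\,\omega_V^y(B_r^c)+C\,\mathbb E_y\tau_V\,\Lambda_{2r}(u).$$
The upper bound now follows from (7) and (9). $\square$

## 4. Cross-ratios and the Martin kernel

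**Proposition 3.** *For every $\eta>0$ there is $\kappa=\kappa(\eta,d,\phi)\in(0,1)$ such that, for every open $U$ and every $R\le R_0$,*
$$\frac{G_U(x,y)\,G_U(x',y')}{G_U(x',y)\,G_U(x,y')}\le1+\eta\qquad(x,x'\in U\setminus B_R,\ \ y,y'\in U\cap B_{\kappa R}).$$

*Proof.* Let $u=G_U(x,\cdot)$ and $v=G_U(x',\cdot)$. For $0<t\le R/8$, let $I_t=[a_t,b_t]$ be the smallest closed interval containing
$$\frac{\Lambda_t(u)}{\Lambda_t(v)}\qquad\text{and all the values}\qquad\frac{u(y)}{v(y)},\quad y\in U\cap B_t .$$
Lemma 2 with $r=R/4$ shows that all elements of $I_{R/8}$ are comparable to $\Lambda_{R/4}(u)/\Lambda_{R/4}(v)$. After multiplying $u$ by a constant, we may assume $I_{R/8}\subset[1,C]$.

Let $p$ be either $u-a_tv$ or $b_tv-u$. By the definition of $I_t$,
$$p\ge0\ \text{ on }B_t\qquad\text{and}\qquad\Lambda_t(p)\ge0 .$$
So, for $r\le t$, the quantity $\Lambda_r(p)$ is non-negative and increases as $r$ decreases. In particular, $I_r\subset I_t\subset[1,C]$. Also,
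$$\Lambda_t(|p|)\le\Lambda_t(u)+b_t\Lambda_t(v)\le C\Lambda_t(v).$$

Take $0<\varepsilon\le\frac12$, $r=\varepsilon t$, $V=U\cap B_r$ and $y\in U\cap B_{r/2}$. By (3), $p(y)=\int p\,d\omega^y_V$, and the contribution of $\overline{B_r}$ is non-negative. The ratio in (6) is at least $c_0$ for $r<|w|<t$. For $|w|\ge t$ it differs from $1$ by at most $C\varepsilon$, since $r/|w|\le\varepsilon$ and $r/R_0\le\varepsilon$. Hence
$$\begin{aligned}\frac{p(y)}{\mathbb E_y\tau_V}&\ge c_0\big(\Lambda_r(p)-\Lambda_t(p)\big)+\Lambda_t(p)-C\varepsilon\Lambda_t(|p|)\\&\ge c_0\Lambda_r(p)-C\varepsilon\Lambda_r(v).\end{aligned}$$
Applying both assertions of Lemma 2 to $v$, we obtain a constant $c\in(0,1)$ such that
$$\frac{p(y)}{v(y)}\ge c\,\frac{\Lambda_r(p)}{\Lambda_r(v)}-C\varepsilon,\qquad\frac{\Lambda_{r/2}(p)}{\Lambda_{r/2}(v)}\ge c\,\frac{\Lambda_r(p)}{\Lambda_r(v)} .$$
With $q=\Lambda_r(u)/\Lambda_r(v)$, the two choices of $p$ therefore give
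$$a_{r/2}-a_t\ge c(q-a_t)-C\varepsilon,\qquad b_t-b_{r/2}\ge c(b_t-q)-C\varepsilon .$$
Adding them yields
$$|I_{\varepsilon t/2}|\le(1-c)\,|I_t|+2C\varepsilon .$$

Iterating $k$ times from $t=R/8$ gives $|I_{\kappa R}|\le C\big((1-c)^k+\varepsilon\big)$, where $\kappa=(\varepsilon/2)^k/8$. Choose $\varepsilon$ and $k$ so that this is at most $\eta$. Since $a_{\kappa R}\ge1$, we get $b_{\kappa R}/a_{\kappa R}\le1+\eta$. $\square$

From now on the hypotheses of the Theorem are in force. Write $G=G_D$ and $M=M_D$. Neighbourhoods are taken in $\mathbb R^d\cup\{\infty\}$.

**Corollary 4.** *Let $N$ be a neighbourhood of $z\in\partial^*D$, and let $\eta>0$. There is an open neighbourhood $N'\subset N\setminus\{x_0\}$ of $z$ such that, for every open $U\ni x_0$,*
$$M_U(x,y)\le(1+\eta)M_U(x,y')\qquad(x\in U\setminus N,\ \ y,y'\in U\cap N').\tag{10}$$
*Consequently, for each $x\in D$, the limit $M(x,z)$ exists in $(0,\infty)$ and is continuous in $z\in\partial^*D$.*

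*Proof.* If $z$ is finite, choose $R\le R_0$ with $B(z,R)\subset N\setminus\{x_0\}$, and take $N'=B(z,\kappa R)$. Apply Proposition 3 with centre $z$ and $x'=x_0$.

If $z=\infty$, then $R_0=\infty$. Choose $R$ so large that $B_{\kappa R}$ contains $x_0$ and the complement of $N$, and take $N'=\{|y|>R\}\cup\{\infty\}$. Since $G_U$ is symmetric, Proposition 3 applies with $x,x_0$ as the inner points and $y,y'$ as the outer points.

For the last assertion, take $U=D$ and $N\not\ni x$ in (10). Then $\log M(x,y)$ satisfies the Cauchy criterion as $y\to z$. Passing to the limit in (10) gives the continuity. $\square$

The kernel $M(x,z)$ is Borel in $x$ and continuous in $z$, so it is jointly Borel on $D\times\partial^*D$.

## 5. Proof of the representation

Choose bounded Lipschitz open sets $U_1\Subset U_2\Subset\cdots$ with union $D$, where $U_1$ is a ball centred at $x_0$ of radius at most $1$. Write $G_n=G_{U_n}$, $M_n=M_{U_n}$ and $\omega_n=\omega_{U_n}^{x_0}$. By (6), there is $c_2>0$ such that
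$$\omega_1(dw)\ge c_2\,j(w-x_0)\,dw\quad\text{outside }\overline{U_1}.\tag{11}$$

### Step 1. Removing the outer charge

Put
$$J(y)=\int_{D^c}j(y-w)\,\lambda(dw),\qquad k_n(y)=\int_{D\setminus U_n}j(y-w)f(w)\,dw .$$
By (1), (F2) and Tonelli's theorem, $f=G_nJ+G_nk_n$ on $U_n$. Since $G_nJ\uparrow GJ=P_D\lambda$, we have $P_D\lambda\le f$ and
$$h:=f-P_D\lambda=\lim_{n\to\infty}G_nk_n\quad\text{on }D.\tag{12}$$
Integrating (3) against $J$ shows that $P_D\lambda$ satisfies (1) for $U=U_n$. Subtracting this from the same identity for $f$ gives
$$h(x_0)=\int_Dh\,d\omega_n\quad\text{for every }n.\tag{13}$$

### Step 2. Existence

The measures $\nu_n(dy)=G_n(x_0,y)k_n(y)\,dy$ have mass at most $f(x_0)$. So a subsequence converges weakly on the compact space $D^*$ to a finite measure $\mu$.

Let $K\subset D$ be compact. By (5), for large $n$,
$$\sup_Kk_n\le C_K\int_{D\setminus U_n}f(w)j(w-x_0)\,dw .$$
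The integral is finite for $n=1$, by (1) and (11), and hence tends to zero. As $G(x,\cdot)$ is locally integrable,
$$\int_KG(x,y)k_n(y)\,dy\to0\qquad(x\in D).\tag{14}$$
In particular $\nu_n(K)\to0$. Thus $\mu$ is concentrated on $\partial^*D$.

Fix $x\in D$ and $\varepsilon>0$. Extend $M(x,\cdot)$ from $\partial^*D$ to a continuous function $F$ on $D^*$. Given $z\in\partial^*D$ and $\eta>0$, apply Corollary 4 with $N\not\ni x$, and fix $y_0\in D\cap N'$. Recall that $M_n(x,y_0)\to M(x,y_0)$. Hence, for large $n$ and all $y\in U_n\cap N'$, consecutive terms in the list
$$M_n(x,y),\quad M_n(x,y_0),\quad M(x,y_0),\quad F(z)$$
differ by a factor of at most $1+\eta$.

Taking $\eta$ small and using the continuity of $F$, we find an open neighbourhood of $z$ in which $|M_n(x,y)-F(y)|\le\varepsilon$ for all large $n$ and $y\in U_n$. Finitely many such neighbourhoods cover $\partial^*D$. The part of $D^*$ that they leave uncovered is a compact set $K\subset D$. For large $n$, therefore,
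$$\Big|G_nk_n(x)-\int F\,d\nu_n\Big|\le\varepsilon f(x_0)+\int_KG(x,y)k_n(y)\,dy+\|F\|_\infty\,\nu_n(K).$$
Let $n\to\infty$ along the subsequence, and then let $\varepsilon\to0$. By (12) and (14), $h(x)=\int M(x,z)\,\mu(dz)$. This is (2).

### Step 3. Conservation of mass

Now let $\mu$ be *any* finite measure on $\partial^*D$ satisfying (2). For $z\in\partial^*D$, define measures on $D$ by
$$\sigma_n^z(dw)=M(w,z)\,\omega_n(dw).$$
By (3), for $y\in D\setminus\partial U_n$ with $y\ne x_0$,
$$\int_DM(w,y)\,\omega_n(dw)=1-\frac{G_n(x_0,y)}{G(x_0,y)} .\tag{15}$$
Letting $y\to z$, Fatou's lemma gives $\sigma_n^z(D)\le1$. On the other hand, (2), (13) and $M(x_0,z)=1$ give
$$\int\sigma_n^z(D)\,\mu(dz)=\int_Dh\,d\omega_n=h(x_0)=\mu(\partial^*D).$$
Therefore, for $\mu$-almost every $z$,
$$\sigma_n^z(D)=1\quad\text{for all }n.\tag{16}$$

### Step 4. Uniqueness

Let $z$ satisfy (16), and let $N$ be an open neighbourhood of $z$. By Corollary 4, there is $y\in D\setminus\{x_0\}$ such that $M(w,z)\le2M(w,y)$ for all $w\in D\setminus N$. By (15), for large $n$,
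$$\sigma_n^z(D\setminus N)\le2\Big(1-\frac{G_n(x_0,y)}{G(x_0,y)}\Big)\longrightarrow0 .$$
Thus the probability measures $\sigma_n^z$ converge weakly to the point mass at $z$. By dominated convergence, for every $F\in C(D^*)$,
$$\int F\,d\mu=\lim_n\int\Big(\int F\,d\sigma_n^z\Big)\mu(dz)=\lim_n\int_DFh\,d\omega_n .$$
The right side depends only on $h=f-P_D\lambda$. So $\mu$ is unique.

### Step 5. Accessibility

It suffices to show that (16) fails at every inaccessible point $z$. We use the upper bound in (8), with $U=D$.

*If $z$ is finite*, take centre $z$ and $N=B(z,r)$ with $r$ small. Since $\mathbb E_y\tau_{D\cap N}\le\int_NG(w,y)\,dw$, we get
$$G(x_0,y)\le C\,P_D(x_0,z)\int_NG(w,y)\,dw\qquad(y\in D,\ |y-z|<r/2).$$

*If $z=\infty$*, take centre $x_0$ and $N=B(x_0,r)^c$ with $r$ large. Applying (8) to $G(y,\cdot)$ at the point $x_0$, we get
$$G(x_0,y)\le C\,\mathbb E_{x_0}\tau_D\int_NG(w,y)j(w-x_0)\,dw\qquad(y\in D,\ |y-x_0|\ge4r).$$

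In each case the factor before the integral is finite, because $z$ is inaccessible. In the first case, $j(w-x_0)$ is also bounded below near $z$. So (11) gives a number $\gamma>0$, independent of $r$, such that
$$\int_NM(w,y)\,\omega_1(dw)\ge\gamma\quad\text{for all }y\in D\text{ close enough to }z .$$
By (15) and Fatou's lemma, $\sigma_1^z(D\setminus N)\le1-\gamma$. Shrinking $N$ to $z$ gives $\sigma_1^z(D)\le1-\gamma$, so (16) fails.

Hence $\mu$ is concentrated on $\partial_MD$, and the Theorem is proved. $\blacksquare$

## 6. Two complements

These are not needed for the Theorem. They recover the remaining assertions of [1, Proposition 5.11].

**The boundary trace.** By uniqueness, the whole sequence $\nu_n$ converges to $\mu$, whatever the exhaustion. In the notation of [1], this says that $W_Df=\mu$.

**The converse.** *If $z\in\partial_MD$, then $M(\cdot,z)$ is harmonic with zero outer charge. Hence so is $\int M(\cdot,z)\,\mu(dz)$ for every finite measure $\mu$ on $\partial_MD$.*

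*Proof.* Changing $x_0$ multiplies $M(\cdot,z)$ by a constant, so we may assume that the quantity defining accessibility is infinite at $x_0$. Let $x\in V\Subset D$ and $\omega=\omega_V^x$. For $y$ near $z$, (3) gives $M(x,y)=\int M(w,y)\,\omega(dw)$. We must pass to the limit $y\to z$.

Take $N$ as in Step 5. By Corollary 4 and (F1), there is $A_N<\infty$ such that $M(w,y)\le A_N$ for $w\notin N$ and $y$ near $z$. If $z$ is finite, (3) applied to $D\cap N$ then gives, for all $w$,
$$M(w,y)\le A_N+G_{D\cap N}(w,y)/G(x_0,y).$$
By (F2) and (5), the density of $\omega$ near $z$ is at most a constant times $j(w-x_0)$. The lower bound in (8) therefore yields, for $y$ near $z$,
$$\int\big(M(w,y)-A_N\big)^+\omega(dw)\le\begin{cases}C'\Big/\displaystyle\int_{N^c}G(x_0,w)j(w-z)\,dw,&z\ne\infty,\\[2mm] C'\big/\,\mathbb E_{x_0}\tau_{D\cap B(x_0,r)},&z=\infty,\end{cases}$$
with $C'$ independent of $N$ and $y$. By accessibility, the right side tends to zero as $N$ shrinks to $z$.

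Bounded convergence for $\min(M(\cdot,y),A_N)$ now gives $M(x,z)\le\int_DM(w,z)\,\omega(dw)$, and Fatou's lemma gives the reverse inequality. The assertion about $\mu$ follows from Tonelli's theorem, since $M(x,\cdot)$ is bounded on $\partial^*D$. $\square$

## References

1. I. Biočić, *Representation of harmonic functions with respect to subordinate Brownian motion*, J. Math. Anal. Appl. 506 (2022); arXiv:2010.01206.
2. K. Bogdan, T. Kulczycki, M. Kwaśnicki, *Estimates and structure of α-harmonic functions*, Probab. Theory Related Fields 140 (2008); arXiv:math/0607561.
3. M. Giaquinta, E. Giusti, *On the regularity of the minima of variational integrals*, Acta Math. 148 (1982).
4. N. Ikeda, S. Watanabe, *On some relations between the harmonic measure and the Lévy measure for a certain class of Markov processes*, J. Math. Kyoto Univ. 2 (1962).
5. T. Juszczyszyn, M. Kwaśnicki, *Martin kernels for Markov processes with jumps*, Potential Anal. 47 (2017); arXiv:1509.05677.
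6. P. Kim, R. Song, Z. Vondraček, *Uniform boundary Harnack principle for rotationally symmetric Lévy processes in general open sets*, Sci. China Math. 55 (2012); arXiv:1109.5764.
7. P. Kim, R. Song, Z. Vondraček, *Global uniform boundary Harnack principle with explicit decay rate and its application*, Stochastic Process. Appl. 124 (2014); arXiv:1212.3092.
8. P. Kim, R. Song, Z. Vondraček, *Boundary Harnack principle and Martin boundary at infinity for subordinate Brownian motions*, Potential Anal. 41 (2014); arXiv:1212.3094.
9. P. Kim, R. Song, Z. Vondraček, *Martin boundary of unbounded sets for purely discontinuous Feller processes*, Forum Math. 28 (2016); arXiv:1510.04574.
10. P. Kim, R. Song, Z. Vondraček, *Accessibility, Martin boundary and minimal thinness for Feller processes in metric measure spaces*, Rev. Mat. Iberoam. 34 (2018); arXiv:1510.04571.
11. P. W. Millar, *First passage distributions of processes with independent increments*, Ann. Probab. 3 (1975).
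12. X. Ros-Oton, J. Serra, *The boundary Harnack principle for nonlocal elliptic operators in non-divergence form*, Potential Anal. 51 (2019).
13. P. Sztonyk, *On harmonic measure for Lévy processes*, Probab. Math. Statist. 20 (2000).
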